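\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round,authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\trdeg}{trdeg}

\title{\Large\textbf{Exact conditions for uniqueness and identification\\
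with action-specific peer effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I study the binary network game of \citet{L}, in which the cost of
departing from the social norm depends on the action taken. I derive a condition
on the two conformity parameters that is necessary and sufficient for the
equilibrium to be unique for all networks and characteristics. I then
characterize identification. In logit and probit models with one relevant
continuous covariate and no isolated players, the parameters are identified if
and only if some player has at least two friends. No intransitive triad, sign
restriction, large support or uniqueness of equilibrium is needed. For generic
covariate coefficients, heterogeneous conformity is also identified up to scale
when the distribution of shocks is unknown.

\medskip
\noindent\textbf{\textit{JEL Classification---}} C31, C35, C72, D85
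\end{abstract}

\section{Introduction}

Network games with binary actions are a standard tool for measuring how friends
affect decisions such as smoking \citep{BD01,LLL,Xu}. Two questions precede their
estimation: whether the game has a single equilibrium, and whether the data
determine its parameters. Both are usually answered with sufficient conditions.
When such a condition fails, the researcher cannot tell whether the model is at
fault or the condition is conservative.

This paper considers the model of \citet{L}, in which the taste for conformity is
$\beta^h$ under the high action and $\beta^l$ under the low action.
Proposition~1 of that paper gives uniqueness when
\begin{equation}\label{old}
|\beta^h|+\tfrac32|\beta^l-\beta^h|<1/\max_u f(u),
\end{equation}
where $f$ is the density of players' types. Its Propositions~2 and~3 obtain
identification from a rank condition, which is verified under three main
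restrictions. Both tastes must be non-negative. The own and contextual effects of
some covariate must not have opposite signs. The network must contain
\textit{double intransitive triads}, in which two friends of a player share a
friend who is not hers. These restrictions matter in practice. The smoking
estimates of \citet{L} violate \eqref{old}, and the triad condition excludes
groups in which everybody interacts with everybody.

My contribution is to replace both sets of sufficient conditions by necessary and
sufficient ones. First, I find an explicit index $\kappa$ of the two tastes such
that the equilibrium is unique for all networks and characteristics if and only
if $\kappa\le1$. In the logit model with $\beta^h=0$, for instance, the exact
bound on $|\beta^l|$ is $27/4$, where \eqref{old} gives $8/3$. Second,
\citet{L} observes that, without isolated players, identification requires some
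player to have two friends. I prove that in logit and probit models this is also
sufficient, for all values of the tastes and even if the game has several
equilibria. It is enough that one relevant covariate varies continuously, over
however small a range. Third, I show that the tastes are generically identified
up to scale when the distribution of types is unknown.

The first result belongs to the literature on moderate social influence. With a
homogeneous taste $\beta$, it reduces to the bound $|\beta|\max f<1$ of
\citet{LLL}, extended to its boundary. The sharpness of that bound goes back to
\citet{BD01}. For a different nonlinear norm, \citet{Ch} gives a sufficient
condition based on elasticities of best responses. My proof measures distances
between latent indices rather than between probabilities. Changing coordinates to
improve a contraction rate is a familiar device in the study of spin systems
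\citep{LLY}.

The other two results concern the reflection problem of \citet{M93}. One strand
of work imposes rank conditions that involve equilibrium beliefs
\citep{LLL,Xu,Qi}. A second derives such conditions from intransitive triads,
following \citet{BDF}. \citet{H} carries this approach to nonlinear models, and
\citet{L} adapts it to action-specific tastes. A third, due to \citet{BD07},
contrasts bounded peer effects with covariates of unbounded support. I borrow
this last idea and show that the support condition can be dropped. The tool is
the theorem of \citet{Ax} on exponentials of functions, together with an analogue
for the normal distribution function that I prove by Ax's method.

Section~\ref{s2} recalls the game. Section~\ref{s3} characterizes uniqueness and
Section~\ref{s4} identification. Section~\ref{s5} applies the uniqueness
criterion to the estimates of \citet{L}. Proofs are in the Appendix.

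\section{Microfoundations}\label{s2}

\subsection{Network Game with Incomplete Information}

\textbf{Network}. There are $n$ players. Player $i$ has a set of friends $\J_i$,
with $i\notin\J_i$ and $d_i=|\J_i|$. Links may be directed, and $i$ is
\textit{isolated} if $d_i=0$. The matrix $\bG$ has entries $g_{ij}=1/d_i$ for
$j\in\J_i$ and $g_{ij}=0$ otherwise. For any vector $\bv$, write
$\bar v_i=\sum_jg_{ij}v_j$.

\medskip\noindent\textbf{Preferences}. Player $i$ chooses $y_i\in\{0,1\}$ and
receives
\[
U_i=\alpha_iy_i-\mathbf 1\{d_i>0\}\,\frac{\beta^hy_i+\beta^l(1-y_i)}{2}\,
(y_i-\bar y_i)^2+\epsilon_i(y_i).
\]
The tastes $\beta^h,\beta^l$ are arbitrary real numbers. The vector
$\boldsymbol\alpha\in\R^n$ and the network are public. The type
$\eta_i=\epsilon_i(0)-\epsilon_i(1)$ is private.

\begin{assumption}\label{A1}
Types are iid and independent of public information. Their distribution function
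$F$ has a continuous, positive and even density $f$, with $f(u)<f(0)$ for
$u\ne0$.
\end{assumption}

This covers the setting of \citet{L}, where the shocks are iid with a positive
density $f_\epsilon$ and $f$ is bounded. There
$f(u)=\int f_\epsilon(e)f_\epsilon(e+u)\,de$, and the last property follows from
the Cauchy--Schwarz inequality.

\subsection{Best-Response Function}

Let $\beta^a=(\beta^h+\beta^l)/2$ and $\Delta\beta=\beta^l-\beta^h$. Suppose each
player $j$ independently takes the high action with probability $p_j$. Player $i$
then takes it with probability $F(\alpha_i+\psi_i(\bp))$, where $\psi_i=0$ if she
is isolated and otherwise
\begin{align}
\psi_i(\bp)&=\E\Big[\tfrac{\beta^l}{2}\bar y_i^2-\tfrac{\beta^h}{2}(1-\bar y_i)^2\Big]
=\frac{\Delta\beta}{8}+\beta^a\Big(\bar p_i-\frac12\Big)
+\frac{\Delta\beta}{2}V_i(\bp),\label{psi}\\
V_i(\bp)&=\E\Big[\Big(\bar y_i-\frac12\Big)^2\Big]
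=\frac1{4d_i}+\sum_j\sum_{s\ne j}g_{ij}g_{is}
\Big(p_j-\frac12\Big)\Big(p_s-\frac12\Big).\nonumber
\end{align}
This is the best response of \citet{L}, centered at one half. The map $\psi$ is
polynomial in $\bp$ and linear in $(\beta^h,\beta^l)$, and
\begin{equation}\label{c}
c_{ij}(\bp):=\frac{\partial\psi_i}{\partial p_j}
=g_{ij}\Big[\beta^a+\Delta\beta\sum_{s\ne j}g_{is}\Big(p_s-\frac12\Big)\Big].
\end{equation}

\section{Equilibrium Properties}\label{s3}

\subsection{Uniqueness of the Bayesian Nash Equilibrium}

A Bayesian Nash equilibrium (BNE) is a solution of
$\bp=F(\boldsymbol\alpha+\psi(\bp))$, with $F$ applied coordinatewise. One exists
by Brouwer's theorem. In terms of the indices $u_i=F^{-1}(p_i)$, a BNE solves
\begin{equation}\label{eq}
\bu=\boldsymbol\alpha+\psi(F(\bu)).
\end{equation}

Put $A=|\beta^a|$ and $B=|\Delta\beta|/2$. For $r\in[0,1)$, let
$h(r)=f\big(F^{-1}(\frac{1+r}{2})\big)$, and let $H$ be the least concave
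majorant of $h$ on $[0,1)$. Define
\begin{equation}\label{kappa}
\kappa=\sup_{0\le r<1}H(r)\,(A+Br).
\end{equation}
To cover surveys that cap the number of friends at $d$, also define
\[
R_k(\mathbf r)=\frac1k\sum_{j=1}^kh(r_j)\Big(A+\frac Bk\sum_{s\ne j}r_s\Big),
\qquad
\kappa_d=\max_{1\le k\le d}\ \sup_{\mathbf r\in[0,1)^k}R_k(\mathbf r).
\]

\begin{proposition}\label{P1}
Let Assumption~\ref{A1} hold.
\begin{enumerate}[(i)]
\item The BNE is unique for every network and every $\boldsymbol\alpha$ if and
only if $\kappa\le1$.
\item If $\kappa_d<1$, the BNE is unique for every network with degrees at most
$d$ and every $\boldsymbol\alpha$. If $\kappa_d>1$, some undirected network with
degrees at most $d$ has at least three BNE for some $\boldsymbol\alpha$.
Moreover, $\kappa_d$ increases to $\kappa$ as $d\to\infty$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{appA}. Strong feedback requires friends who react
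to incentives, which is most true when their probabilities are near one half. It
also requires a large marginal incentive \eqref{c}, which occurs when friends are
nearly unanimous. The two cannot be maximal together, and $\kappa$ is the best
compromise. Since
\[
\kappa\le f(0)\max\{|\beta^h|,|\beta^l|\}\le f(0)\big(|\beta^h|+|\Delta\beta|\big),
\]
condition \eqref{old} implies $\kappa<1$.

\subsection{The Threshold in Logit and Probit Models}

\begin{corollary}\label{C1}
If $f$ is log-concave, as in the logit and probit models, then
\[
\kappa=\max_{u\ge0}f(u)\big[A+B(2F(u)-1)\big].
\]
In the standard logit model with $(\beta^h,\beta^l)\ne(0,0)$,
\[
\kappa=\frac{(S+2A)^2}{18\,(S+A)},\qquad
S=\sqrt{(\beta^h)^2-\beta^h\beta^l+(\beta^l)^2}.
\]
\end{corollary}

With opposite tastes, $\beta^h=-\beta^l$, the exact logit bound is
$|\beta^l|\le6\sqrt3\approx10.39$, against $|\beta^l|<1$ in \eqref{old}. More
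generally, $\kappa$ is subadditive in the tastes, so in the logit model
\[
|\beta^h|+\tfrac{16}{27}|\Delta\beta|\le4
\]
ensures uniqueness. The case $\beta^h=0$ shows that $16/27$ cannot be lowered.
The correct weight on heterogeneity is therefore below one, whereas \eqref{old}
puts it at $3/2$.

\section{Econometric Model}\label{s4}

\subsection{Specification and Data}

The researcher knows the distribution of $(\mathbf y,\bX,\bG)$ across many
networks of bounded size. Characteristics are
$\alpha_i=\bz_i'\boldsymbol\gamma$, where
$\bz_i=(1,\mathbf x_i',\bar{\mathbf x}_i')'$, and the parameter is
$\boldsymbol\theta=(\boldsymbol\gamma',\beta^h,\beta^l)'$. I assume that
$\bp=\E[\mathbf y\mid\bX,\bG]$ is a BNE. This is automatic when $\kappa\le1$.
Otherwise it means that the equilibrium played is some measurable function of
$(\bX,\bG)$, which may be unknown and discontinuous.

\subsection{Identification}

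\begin{definition}
Given $F$, the parameter $\boldsymbol\theta$ is identified if there is no
$\tilde{\boldsymbol\theta}\ne\boldsymbol\theta$ under which $\bp$ is almost
surely a BNE.
\end{definition}

Write $\check\psi$ for \eqref{psi} evaluated at $(\check\beta^h,\check\beta^l)$.
Because \eqref{eq} is linear in the parameters, identification fails exactly when
some $\check{\boldsymbol\theta}\ne0$ satisfies
\begin{equation}\label{null}
\bz_i'\check{\boldsymbol\gamma}+\check\psi_i(\bp)=0
\quad\text{for all $i$, almost surely.}
\end{equation}
Identification is thus equivalent to the rank condition in Assumption~4$(ii)$ of
\citet{L}.

\begin{assumption}\label{A2}
\begin{enumerate}[(i)]
\item The matrix $\E\sum_i\bz_i\bz_i'$ is finite and nonsingular.
\item One column $\bw$ of $\bX$ has a Lebesgue density on $\R^n$, conditional on
$\bG$ and the other columns.
\item Let $\gamma_{1w}$ and $\gamma_{2w}$ be the coefficients on $w_i$ and
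$\bar w_i$. Almost surely, $\bM=\gamma_{1w}\bI+\gamma_{2w}\bG$ has no zero row.
\end{enumerate}
\end{assumption}

Part $(i)$ is also imposed by \citet{L}. Part $(ii)$ makes explicit the
continuous variation used in that paper, whose proof differentiates with respect
to a covariate. It does not restrict the size of the support. Part $(iii)$ holds
if $\gamma_{1w}\ne0$, or if $\gamma_{2w}\neq0$ and nobody is isolated. Some such
condition is needed: with irrelevant covariates, homogeneous tastes and no
isolated players, $\bar p_i$ can be constant.

\begin{proposition}\label{P2}
Let Assumptions~\ref{A1} and~\ref{A2} hold, together with one of the following:
\begin{enumerate}[(a)]
\item $F$ is logistic or normal;
\item $F$ is real analytic and $\kappa<1$;
\item the conditional support of $\bw$ is almost surely $\R^n$.
\end{enumerate}
Then $\boldsymbol\theta$ is identified if and only if at least one of the
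following holds:
\begin{enumerate}[(I)]
\item with positive probability, some player has at least two friends;
\item there is no $\boldsymbol\delta$ such that
$\mathbf 1\{d_i>0\}=\bz_i'\boldsymbol\delta$ for all $i$, almost surely.
\end{enumerate}
In particular, without isolated players, $\boldsymbol\theta$ is identified if and
only if (I) holds.
\end{proposition}

The proof is in Appendices~\ref{appB} and~\ref{appC}. Case (a) places no
restriction on the tastes or on the number of equilibria. Data consisting only of
three-player cliques are enough, although they contain no intransitive triad.
Condition (II) is the route through isolated players, used for other
specifications by \citet{BRUZ} and in the Online Appendix of \citet{L}. The
proposition shows that there is no third route.

The intuition is as follows. Suppose that \eqref{null} holds and that $\bw$ can
be made arbitrarily large. As in \citet{BD07}, the bounded term $\check\psi$
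cannot offset a linear function of $\bw$, so it is constant. Comparing a player
whose friends all take the high action with the same player when they all take
the low action gives $\check\beta^h+\check\beta^l=0$. What remains of
$\check\psi_i$ is a multiple of $V_i$, up to a constant. With two or more
friends, $V_i$ is largest under unanimity and cannot be constant, so
$\Delta\check\beta=0$. The proof must overcome two obstacles. The covariate may
be unable to produce unanimity when $\bM$ is singular. More seriously, an
equilibrium observed on a small range of $\bw$ may cease to exist outside it. In
case (a), I show that a local relation \eqref{null} nevertheless extends to
extreme probabilities.

\subsection{Identification with an Unknown Distribution of Types}

Proposition~\ref{P2} takes $F$ as known. The usual argument for an unknown $F$
relies on a covariate with large support \citep{M88}. The next result does not.

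\begin{proposition}\label{P3}
Let Assumptions~\ref{A1} and~\ref{A2}(i)--(ii) hold. Suppose that some network of
positive probability has $\bM$ invertible and satisfies one of the following:
\begin{enumerate}[(a)]
\item $\beta^h\ne\beta^l$, and some player with at least two friends is
somebody's friend;
\item every level set of $f$ has measure zero, and some player has at least two
friends.
\end{enumerate}
Suppose $\bp$ is almost surely a BNE under $(\tilde{\boldsymbol\theta},\tilde F)$
as well, where $\tilde F$ has a continuous positive density. Then, for some
$s>0$,
\[
(\tilde\beta^h,\tilde\beta^l,\tilde\gamma_{1w},\tilde\gamma_{2w})
=s\,(\beta^h,\beta^l,\gamma_{1w},\gamma_{2w}).
\]
If $\tilde F=F$, then $\tilde{\boldsymbol\theta}=\boldsymbol\theta$.
\end{proposition}

The proof is in Appendix~\ref{appD}. The signs of the tastes, their ratio and the
hypothesis $\beta^h=\beta^l$ can therefore be learned without specifying $F$.
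Invertibility of $\bM$ excludes only finitely many lines in the
$(\gamma_{1w},\gamma_{2w})$ plane, and it always holds if
$|\gamma_{2w}|<|\gamma_{1w}|$. In undirected networks, the network requirement in
(a) reduces to some player having two friends.

Case (a) shows that heterogeneous tastes solve the reflection problem by
themselves, whatever the shape of $F$. Without heterogeneity, some curvature of
$F$ is needed. Take complete networks of a common size, $\beta^h=\beta^l$,
$\kappa<1$, and a single covariate whose support keeps all indices in an interval
on which $f$ is constant. The model is then linear in means. Since $\bG^2$ is a
combination of $\bI$ and $\bG$, the norm $\bar p_i$ is affine in
$(w_i,\bar w_i)$, and identification fails as in \citet{M93}.

\section{Empirical Application}\label{s5}

Table~\ref{T1} evaluates both uniqueness criteria at the logit estimates that
\citet[Table~1]{L} obtains from the Add Health data. No new estimation is
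involved.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
& $\hat\beta^h$ & $\hat\beta^l$ & $(|\beta^h|+\frac32|\Delta\beta|)/4$ & $\kappa$\\
\midrule
Smoking & 1.077 & 3.980 & 1.358 & 0.678\\
Alcohol consumption & 1.772 & 1.806 & 0.456 & 0.447\\
\bottomrule
\end{tabular}
\caption{Uniqueness criteria at the estimates. Values below one imply
uniqueness.}\label{T1}
\end{table}

For smoking, the behavior for which heterogeneity is significant, condition
\eqref{old} fails. Proposition~\ref{P1} shows that the equilibrium is nonetheless
unique in every school. The campaigns simulated in that paper multiply each taste
by at most $1.1$. On non-negative tastes, $\kappa$ is non-decreasing and
homogeneous of degree one. Hence $\kappa<0.75$ in each campaign of the
heterogeneous model, and each has a single counterfactual equilibrium.

\section{Conclusion}

With action-specific conformity, the equilibrium is unique for all networks and
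characteristics exactly when $\kappa\le1$. In logit and probit models with a
relevant continuous covariate and no isolated players, the parameters are
identified exactly when some player has two friends.

The results have limits. A particular network may have a unique equilibrium when
$\kappa>1$. The identification results do not cover purely discrete covariates or
equilibrium selection by an unobserved random device. For a non-analytic $F$ and
a small support, they require the hypotheses of Proposition~\ref{P3}, which are
not nested with those of \citet{L}.

\appendix
\numberwithin{equation}{section}
\begin{center}\Large\bf Appendix\end{center}

\section{Proof of Proposition \ref{P1} and Corollary \ref{C1}}\label{appA}

The Jacobian $\mathbf J(\bu)$ of the right side of \eqref{eq} has entries
$J_{ij}=c_{ij}(F(\bu))f(u_j)$. Put $r_j=|2F(u_j)-1|$. Since $f$ is even,
$f(u_j)=h(r_j)$.

\begin{lemma}\label{L1}
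For every non-isolated $i$,
\[
\sum_j|J_{ij}(\bu)|\le R_{d_i}\big((r_j)_{j\in\J_i}\big)\le\kappa.
\]
The second inequality is strict if $\kappa>0$ and $u_j\ne0$ for some $j\in\J_i$.
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality applied to \eqref{c}. For
$\mathbf r\in[0,1)^k$ with mean $m$, Jensen's inequality for $H$ gives
\[
R_k(\mathbf r)=(A+Bm)\frac1k\sum_jh(r_j)-\frac B{k^2}\sum_jr_jh(r_j)
\le(A+Bm)H(m)\le\kappa .
\]
Suppose some $r_j>0$. If $B>0$, the subtracted term is positive. If $B=0<A$, then
$R_k(\mathbf r)<Af(0)=\kappa$, because $h(r_j)<f(0)$.
\end{proof}

\noindent\textbf{Uniqueness}. Let $\bu\ne\bv$ be two solutions of \eqref{eq}, and
let $i$ maximize $|u_i-v_i|$. Then $\psi_i(F(\bu))\ne\psi_i(F(\bv))$, so $i$ has a
friend $j$ with $u_j\ne v_j$. Integrating along the segment from $\bv$ to $\bu$
and dividing by $|u_i-v_i|$ gives
\[
1\le\int_0^1\sum_s\big|J_{is}\big(\bv+t(\bu-\bv)\big)\big|\,dt .
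\]
By Lemma~\ref{L1}, this is impossible if $d_i\le d$ and $\kappa_d<1$, or if
$\kappa<1$. It is also impossible if $\kappa=1$. Indeed, the $j$-th coordinate
vanishes at no more than one point of the segment, so the integrand is below one
almost everywhere.

\medskip\noindent\textbf{Multiplicity}. Suppose $R_k(\mathbf r)>1$. Choose
$\varsigma\in\{-1,1\}$ with $\varsigma\beta^a\Delta\beta\ge0$, and set
$u_j^0=F^{-1}\big((1+\varsigma r_j)/2\big)$ for $j=1,\dots,k$. Let $\Pi(t)$ be the
value of $\psi_i$ for a player with $k$ friends whose indices are $u^0_j+t$. Put
$T(t)=\Pi(t)-\Pi(0)$. The function $T$ is bounded and continuously
differentiable, and $T(0)=0$. By \eqref{c} and the choice of $\varsigma$,
\[
|T'(0)|=\Big|\frac1k\sum_jh(r_j)\Big(\beta^a+
\frac{\varsigma\Delta\beta}{2k}\sum_{s\ne j}r_s\Big)\Big|=R_k(\mathbf r)>1 .
\]
Thus $T\circ T$ is bounded and has slope above one at its fixed point $0$. By the
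intermediate value theorem, it also has a positive and a negative fixed point.

Take the complete bipartite network with $k$ players on each side. Give the
$j$-th player of each side the characteristic $u_j^0-\Pi(0)$. For each fixed
point $t$ of $T\circ T$, the indices $(u_j^0+t)_j$ on one side and
$(u_j^0+T(t))_j$ on the other solve \eqref{eq}. There are therefore at least
three BNE.

\medskip\noindent\textbf{The limit of $\kappa_d$}. The sequence is non-decreasing,
and it is bounded by $\kappa$ by Lemma~\ref{L1}. For $m\in[0,1)$, $H(m)$ is the
supremum of $\lambda h(a)+(1-\lambda)h(b)$ over $\lambda\in[0,1]$ and
$a,b\in[0,1)$ with $\lambda a+(1-\lambda)b=m$. Give $\lfloor\lambda k\rfloor$
coordinates of $\mathbf r$ the value $a$, and the others the value $b$. As
$k\to\infty$, $R_k(\mathbf r)$ tends to
$[\lambda h(a)+(1-\lambda)h(b)](A+Bm)$. Hence $\kappa_d\to\kappa$. In particular,
$\kappa>1$ implies $\kappa_d>1$ for some $d$, which completes the proof of
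$(i)$. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Corollary \ref{C1}}. If $f$ is log-concave, the
right derivative of $f\circ F^{-1}$ is $(\log f)'\circ F^{-1}$, which is
non-increasing. Hence $H=h$, and the first formula follows by setting
$r=2F(u)-1$. In the logit model, $h(r)=(1-r^2)/4$ and $S^2=A^2+3B^2$. The
first-order condition in \eqref{kappa} is $3Br^2+2Ar-B=0$, so the maximum is at
$r=B/(A+S)$. At that point,
\[
A+Br=\frac{S+2A}{3},\qquad 1-r^2=\frac{2(S+2A)}{3(S+A)},
\]
which gives the second formula. \hfill$\blacksquare$

\section{Proof of Proposition \ref{P2}}\label{appB}

\textbf{Necessity}. If (I) fails, every non-isolated player has $V_i=1/4$. The
choice $(\check\beta^h,\check\beta^l)=(-2,2)$ then gives
$\check\psi_i=\mathbf 1\{d_i>0\}$. If (II) also fails, \eqref{null} holds with
$\check{\boldsymbol\gamma}=-\boldsymbol\delta$.

\medskip\noindent\textbf{Sufficiency}. Let $\check{\boldsymbol\theta}$ satisfy
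\eqref{null}. Fix a network that has positive probability and at least one link.
Condition on it and on the covariates other than $\bw$. By Assumption~\ref{A2},
there are vectors $\mathbf a,\mathbf b$, a matrix $\bN$ and a set
$\mathcal E\subset\R^n$ of positive Lebesgue measure with the following property.
For each $\bw\in\mathcal E$, some $\bu$ solves
\begin{align}
\bu&=\mathbf a+\bM\bw+\psi(F(\bu)),\label{B1}\\
\check\psi(F(\bu))&=\mathbf b+\bN\bw.\label{B2}
\end{align}
In case (c), $\mathcal E$ is also dense. Call $\boldsymbol\sigma\in\{0,1\}^n$
\textit{attainable} if there is a vector $\bv$ with $(\bM\bv)_j>0$ whenever
$\sigma_j=1$ and $(\bM\bv)_j<0$ whenever $\sigma_j=0$.

\begin{lemma}\label{L2}
In each of the cases (a)--(c), $\bN=0$ and
$\check\psi(\boldsymbol\sigma)=\mathbf b$ for every attainable
$\boldsymbol\sigma$.
\end{lemma}

\begin{proof}
\textit{Case (c)}. For any $\bv$ and $t>0$, pick $\bw_t\in\mathcal E$ within
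distance one of $t\bv$. The left side of \eqref{B2} is bounded, so $\bN\bv=0$.
By \eqref{B1}, the associated indices equal $t\bM\bv+O(1)$. If $\bv$ attains
$\boldsymbol\sigma$, the probabilities tend to $\boldsymbol\sigma$ as
$t\to\infty$, and \eqref{B2} gives the claim.

\textit{Case (b)}. By Proposition~\ref{P1}, \eqref{B1} has a unique solution
$\bu(\bw)$ for every $\bw\in\R^n$. By Lemma~\ref{L1}, $\bI-\mathbf J$ is
invertible, so $\bu(\bw)$ is real analytic. An analytic identity that holds on a
set of positive measure holds everywhere. Thus \eqref{B2} holds on $\R^n$, and
the argument of case (c) applies.

\textit{Case (a)}. After rescaling, $F$ is the standard logistic distribution or
the standard normal distribution $\Phi$. There are four steps.

\textit{Step 1: an analytic branch}. The solutions $(\bw,\bu)$ of
\eqref{B1}--\eqref{B2} form a real-analytic set. Such a set is a countable union
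of analytic submanifolds \citep{BM}. One of them has a projection on the
$\bw$-space that is not null. By Sard's theorem, this projection is a submersion
at some point. Hence there is an analytic solution $\bu(\bw)$ of
\eqref{B1}--\eqref{B2} on an open ball. Write $D\bu$ for its Jacobian and $\rho$
for the maximal rank of $D\bu$. Let $q\ge1$ be the rank of $\bM$. Differentiating
\eqref{B1} gives $(\bI-\mathbf J)D\bu=\bM$. Therefore
$\ker D\bu\subset\ker\bM$ and $\rho\ge q$.

\textit{Step 2: a transcendence bound}. I write
$\bu=\bu^0+\bL\boldsymbol\xi$, where $\bu^0$ and $\bL$ are constant and
$\xi_1,\dots,\xi_\ell$ are integer combinations of the functions $u_j$.
\begin{itemize}
\item In the logit model, let the $\xi_k$ be a basis of the additive group
generated by the $u_j$ modulo constants. This group is finitely generated and
torsion-free, so a basis exists and $\bL$ has integer entries. Put
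$\chi=\exp$.
\item In the probit model, let the $\xi_k$ be representatives of the non-constant
$u_j$ up to sign. Each $u_j$ is then constant or equal to some $\pm\xi_k$. Put
$\chi=\Phi$.
\end{itemize}
In both models, each coordinate of $F(\bu^0+\bL\mathbf t)$ is a rational function
of $\chi(t_1),\dots,\chi(t_\ell)$, whose denominator does not vanish for
$\mathbf t\in\R^\ell$. The field
$\mathcal K=\R(\chi(\xi_1),\dots,\chi(\xi_\ell))$ therefore contains every
$F(u_j)$. The Jacobian of $\boldsymbol\xi$ has maximal rank $\rho$. By
Lemma~\ref{L4} in Appendix~\ref{appC},
\begin{equation}\label{B3}
\trdeg\mathcal K(\xi_1,\dots,\xi_\ell)\ge\ell+\rho ,
\end{equation}
where $\trdeg$ is the maximal number of elements that are algebraically
independent over $\R$.

\textit{Step 3: $\bN=0$}. Let $\Lambda$ be the space of linear functions of $\bw$
spanned by the coordinates of $\bM\bw$, with basis $\lambda_1,\dots,\lambda_q$.
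By \eqref{B1}, every $u_j$, and hence every $\xi_k$, lies in
$\mathcal K(\lambda_1,\dots,\lambda_q)$. This field has $\ell+q$ generators. By
\eqref{B3}, its transcendence degree is at least $\ell+\rho\ge\ell+q$. Hence
$\rho=q$, and the generators are algebraically independent. In particular,
\begin{equation}\label{B4}
\Lambda\cap\mathcal K=\{0\}.
\end{equation}
Since $\rho=q$, we have $\ker D\bu=\ker\bM$. Differentiating \eqref{B2} then
gives $\ker\bM\subset\ker\bN$. So each coordinate of $\bN\bw$ lies in $\Lambda$.
It also lies in $\mathcal K$ by \eqref{B2}, and \eqref{B4} gives $\bN=0$.

\textit{Step 4: extension}. Equation \eqref{B2} now says that certain rational
functions of the algebraically independent elements $\chi(\xi_k)$ vanish. These
rational functions are identically zero, so
\begin{equation}\label{B5}
\check\psi\big(F(\bu^0+\bL\mathbf t)\big)=\mathbf b
\quad\text{for all }\mathbf t\in\R^\ell .
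\end{equation}
If $\boldsymbol\pi'\bL=0$, then $\boldsymbol\pi'\bu$ is constant. By \eqref{B1},
$\boldsymbol\pi'\bM\bw$ then lies in $\mathcal K$, and \eqref{B4} gives
$\boldsymbol\pi'\bM=0$. The range of $\bM$ is thus contained in the range of
$\bL$. By \eqref{B5}, $\check\psi(F(\bu^0+t\bM\bv))=\mathbf b$ for all $t$ and
$\bv$. Letting $t\to\infty$ proves the claim.
\end{proof}

By Lemma~\ref{L2} and \eqref{B2}, $\check\psi$ takes the same value at all
attainable profiles and at some $\bp^0\in(0,1)^n$.

\begin{lemma}\label{L3}
We have $\check\beta^a=0$. If some player in the network has at least two
friends, then also $\Delta\check\beta=0$.
\end{lemma}

\begin{proof}
Call a non-isolated player $i$ \textit{free} if some $\bv$ has $(\bM\bv)_j>0$ for
all $j\in\J_i$. Since $\bM$ has no zero row, $\bv$ can be perturbed so that no
coordinate of $\bM\bv$ is zero. For a free player, some attainable
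$\boldsymbol\sigma$ therefore has $\bar\sigma_i=1$. Using $-\bv$, another has
$\bar\sigma_i=0$.

\textit{Step 1: players who are not free}. Suppose $i$ is non-isolated and not
free. By Gordan's theorem of the alternative, there is a nonzero
$\boldsymbol\pi\ge0$ with support $\mathcal C\subset\J_i$ and
$\boldsymbol\pi'\bM=0$. If $\gamma_{2w}=0$, then $\bM$ is invertible, which is
impossible. If $\gamma_{1w}=0$, then $\boldsymbol\pi'\bG=0$, so the members of
$\mathcal C$ are isolated and have zero rows in $\bM$, which is also impossible.
Hence $\boldsymbol\pi'\bG=\lambda\boldsymbol\pi'$ with
$\lambda=-\gamma_{1w}/\gamma_{2w}\neq0$. Comparing supports gives
$\mathcal C=\bigcup_{j\in\mathcal C}\J_j$. In particular,
$\J_j\subset\J_i\setminus\{j\}$ for $j\in\mathcal C$. It follows that
\begin{equation}\label{B6}
d_j<d_i\ \text{ for all }j\in\mathcal C,\qquad
\sum_{j\in\mathcal C}d_j\ge|\mathcal C| .
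\end{equation}

\textit{Step 2: $\check\beta^a=0$}. By \eqref{B6}, a player $i$ of smallest
positive degree is free. At any $\boldsymbol\sigma\in\{0,1\}^n$,
$V_i=(\bar\sigma_i-\frac12)^2$. By \eqref{psi}, the values of $\check\psi_i$ at
$\bar\sigma_i=1$ and at $\bar\sigma_i=0$ differ by $\check\beta^a$. Hence
$\check\beta^a=0$.

\textit{Step 3: $\Delta\check\beta=0$}. Let $i$ have the smallest degree among
players with at least two friends, and suppose $\Delta\check\beta\ne0$. Then
$V_i(\boldsymbol\sigma)=V_i(\bp^0)$ for every attainable $\boldsymbol\sigma$. Now
$V_i(\bp^0)$ is an average, with positive weights, of the numbers
$(k/d_i-\frac12)^2$ for $k=0,\dots,d_i$. These are not all equal, so
$V_i(\bp^0)$ lies strictly between their minimum and their maximum. It suffices
to find an attainable profile that reaches one of these extremes.

If $i$ is free, a profile with $\bar\sigma_i=1$ reaches the maximum. If not,
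\eqref{B6} forces $d_j=1$ for all $j\in\mathcal C$. Summing the coordinates of
$\boldsymbol\pi'\bG=\lambda\boldsymbol\pi'$ gives $\lambda=1$, so
$\bM=\gamma_{1w}(\bI-\bG)$. View $\bG$ as the transition matrix of a Markov chain
that is killed at isolated players. The left null space of $\bI-\bG$ is spanned
by the stationary distributions of the recurrent classes. These classes are
disjoint, each has at least two members, and each stationary distribution is
positive on its class. The range of $\bM$ consists of the vectors with mean zero
under each of these distributions. Consequently, every profile that is
non-constant on each class is attainable.

List the friends of $i$ so that members of the same class are consecutive, and
give them the actions $0$ and $1$ alternately. The profile is then non-constant
on each class that contains at least two friends of $i$. Any other class has a
member outside $\J_i$, and the remaining actions can be chosen to make the
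profile non-constant there too. The resulting profile is attainable. It has
$d_i\bar\sigma_i=\lfloor d_i/2\rfloor$, so it reaches the minimum.
\end{proof}

If (I) holds, apply Lemma~\ref{L3} to a network in which some player has at least
two friends. This gives $\check\psi=0$, and Assumption~\ref{A2}$(i)$ gives
$\check{\boldsymbol\gamma}=0$.

Suppose instead that (I) fails and (II) holds. By (II), some network of positive
probability has a link, so $\check\beta^a=0$ by Lemma~\ref{L3}. As all degrees
are at most one, \eqref{null} becomes
\[
\bz_i'\check{\boldsymbol\gamma}+\tfrac14\Delta\check\beta\,\mathbf 1\{d_i>0\}=0 .
\]
Condition (II) gives $\Delta\check\beta=0$, and again
$\check{\boldsymbol\gamma}=0$. \hfill$\blacksquare$

\section{The Transcendence Bound}\label{appC}

\begin{lemma}\label{L4}
Let $\xi_1,\dots,\xi_\ell$ be real-analytic functions on an open ball of $\R^n$,
whose Jacobian has maximal rank $\rho$. Then
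\[
\trdeg\R\big(\xi_1,\dots,\xi_\ell,\chi(\xi_1),\dots,\chi(\xi_\ell)\big)\ge\ell+\rho
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $\chi=\exp$, and no nontrivial rational linear combination of the $\xi_j$
is constant;
\item $\chi=\Phi$, no $\xi_j$ is constant, and $\xi_j\ne\pm\xi_k$ for $j\ne k$.
\end{enumerate}
\end{lemma}

Part $(i)$ is Theorem~3 of \citet{Ax}, applied to the fraction field $K$ of the
analytic functions on the ball, with the partial derivatives as derivations. I
prove part $(ii)$ by adapting Ax's method. \citet{BCFN} develop a general
differential approach to results of this kind, which is not needed here.

\begin{proof}[Proof of (ii)]
Let $\Omega$ be the $K$-vector space of K\"ahler differentials of $K$ over $\R$,
with universal derivation $\dd$. This $\dd$ obeys the Leibniz rule, but not the
chain rule for transcendental functions. I use three standard facts
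(\citealp[Chapter~16]{Ei}; \citealp{Ax}).
\begin{itemize}
\item Elements of $K$ are algebraically independent over $\R$ if and only if
their differentials are linearly independent over $K$.
\item There is an exterior derivative
$\dd(g\,\dd g_1)=\dd g\wedge\dd g_1$, and a $K$-linear map
$\iota:\Omega\to K^n$ with $\iota(\dd g)=\nabla g$.
\item Each partial derivative $\partial$ acts on $\Omega$ by
$\mathcal L(g\,\dd g_1)=(\partial g)\,\dd g_1+g\,\dd(\partial g_1)$.
\end{itemize}
Put $P_j=\Phi(\xi_j)$ and $E_j=\phi(\xi_j)$, where $\phi=\Phi'$, and define
\[
\omega_j=\frac{\dd E_j}{E_j}+\xi_j\,\dd\xi_j,\qquad
\tau_j=\dd P_j-E_j\,\dd\xi_j,\qquad
\zeta_j=\tau_j-P_j\omega_j .
\]
From $\partial P_j=E_j\partial\xi_j$ and $\partial E_j=-\xi_jE_j\partial\xi_j$ we
get $\iota(\tau_j)=0$, $\mathcal L\omega_j=0$ and
$\mathcal L\tau_j=(\partial P_j)\omega_j$. Direct computation then gives
\begin{equation}\label{forms}
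\mathcal L\omega_j=\mathcal L\zeta_j=0,\qquad \dd\omega_j=0,\qquad
\dd\zeta_j=\omega_j\wedge\zeta_j .
\end{equation}
The $\tau_j$ lie in the span of the $\dd\xi_j$ and $\dd P_j$. The map $\iota$
kills the $\tau_j$ and has rank at least $\rho$ on that span. It therefore
suffices to show that the $\tau_j$ are linearly independent. Suppose they are
not.

\textit{Step 1: a relation with real coefficients}. Let $W$ be the span of
$\omega_1,\dots,\omega_\ell$. The $\zeta_j$ are dependent modulo $W$. Take a
minimal set $\mathcal T$ of indices for which this is so, and write
\[
\sum_{j\in\mathcal T}a_j\zeta_j=\omega^*\in W,
\]
where all $a_j$ are nonzero and one of them equals one. Expand $\omega^*$ in a
basis of $W$ chosen among the $\omega_j$, and apply each $\mathcal L$. By
\eqref{forms} and minimality, $\partial a_j=0$ for all $j$. The coefficients of
$\omega^*$ then have zero derivatives as well. All coefficients are thus real,
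and $\dd\omega^*=0$.

\textit{Step 2: the $\xi_j^2$ differ by constants}. Fix an index in
$\mathcal T$ and label it $1$. The exterior derivative of the relation is
$\sum_{\mathcal T}a_j\omega_j\wedge\zeta_j=0$. Eliminating $\zeta_1$ gives
\[
\sum_{j\in\mathcal T\setminus\{1\}}a_j(\omega_j-\omega_1)\wedge\zeta_j
+\omega_1\wedge\omega^*=0 .
\]
The $\zeta_j$ in this sum are independent modulo $W$. Hence $\omega_j=\omega_1$
for all $j\in\mathcal T$, and $\omega_1\wedge\omega^*=0$.

With $g=(\xi_j^2-\xi_1^2)/2$, the equality $\omega_j=\omega_1$ reads
$\dd(e^{-g})/e^{-g}+\dd g=0$. So $g$ and $e^{-g}$ are algebraically dependent.
The exponential is not algebraic on any interval, so $g$ is constant. The same
argument shows that $\omega_1\ne0$, because $\xi_1^2$ is not constant. Hence
$\omega^*=a_0\omega_1$, and applying $\mathcal L$ shows that $a_0$ is real.
Relabel so that $\xi_1^2$ is the smallest of the $\xi_j^2$, $j\in\mathcal T$. For
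$j\in\mathcal T\setminus\{1\}$, the hypothesis $\xi_j\ne\pm\xi_1$ gives
$\xi_j=\pm\sqrt{\xi_1^2+k_j}$, with a constant $k_j>0$ and a fixed sign.

\textit{Step 3: contradiction}. Put $Y=a_0+\sum_{\mathcal T}a_jP_j$. The relation
becomes $\dd Y-Y\omega_1=\sum_{\mathcal T}a_jE_j\,\dd\xi_j$. Each $\dd\xi_j$ in
this sum is a multiple of $\dd\xi_1$. Therefore
\[
\dd(Y/E_1)=\big(\dd Y-Y\omega_1+Y\xi_1\,\dd\xi_1\big)/E_1
\]
is a multiple of $\dd\xi_1$, and $Y/E_1$ is algebraic over $\R(\xi_1)$. Now
$Y=Z(\xi_1)$, where
\[
Z(t)=a_0+a_1\Phi(t)+\sum_{j\in\mathcal T\setminus\{1\}}
a_j\Phi\big(\pm\sqrt{t^2+k_j}\big)
\]
is analytic on $\R$. The function $Z/\phi$ satisfies a nontrivial polynomial
equation with polynomial coefficients on an interval, and hence on all of $\R$.
It therefore grows at most polynomially, so $Z(t)\to0$ as $t\to\pm\infty$. But
$Z-a_1\Phi$ is even, so the two limits of $Z$ differ by $a_1\ne0$. This is a
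contradiction.
\end{proof}

\section{Proof of Proposition \ref{P3}}\label{appD}

Let $Q=F^{-1}$ and $\tilde Q=\tilde F^{-1}$. Condition on the given network and
on the covariates other than $\bw$. For $\bw$ in a set $\mathcal E$ of positive
measure, the observed probabilities satisfy
\[
Q(\bp)-\psi(\bp)=\mathbf a+\bM\bw,\qquad
\tilde Q(\bp)-\tilde\psi(\bp)=\tilde{\mathbf a}+\tilde\bM\bw ,
\]
where $\tilde\bM=\tilde\gamma_{1w}\bI+\tilde\gamma_{2w}\bG$. Since $\bM$ and
$\tilde\bM$ commute, these probabilities lie in a single level set of the
continuously differentiable map
\[
\bp\mapsto\tilde\bM[Q(\bp)-\psi(\bp)]-\bM[\tilde Q(\bp)-\tilde\psi(\bp)] .
\]
The image of this level set under
$\bp\mapsto\bM^{-1}[Q(\bp)-\psi(\bp)-\mathbf a]$ contains $\mathcal E$.
Continuously differentiable maps of $\R^n$ preserve null sets, so the level set
has positive measure. The derivative of a continuously differentiable map
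vanishes almost everywhere on a level set. On a set of positive measure, we
therefore have, for each $j$,
\begin{equation}\label{D1}
\tilde\bM\big[Q'(p_j)\mathbf e_j-\mathbf c_j(\bp)\big]
=\bM\big[\tilde Q'(p_j)\mathbf e_j-\tilde{\mathbf c}_j(\bp)\big].
\end{equation}
Here $\mathbf e_j$ is the $j$-th unit vector and $\mathbf c_j=(c_{ij})_i$. By
\eqref{c}, $\mathbf c_j$ and $\tilde{\mathbf c}_j$ do not depend on $p_j$ and are
affine in $\bp_{-j}$. By Fubini's theorem, there is a set
$\mathcal I_j\subset(0,1)$ of positive measure such that \eqref{D1} holds for all
$p_j\in\mathcal I_j$ and \textit{all} $\bp_{-j}$.

\medskip\noindent\textbf{Step 1: $\tilde\bM=s\bM$ in case (a)}. Differentiate
\eqref{D1} with respect to $p_k$, $k\ne j$. This gives
\[
(\mu_1\bI+\mu_2\bG)\,\mathbf q^{jk}=0,\qquad
\mu_1\bI+\mu_2\bG:=\Delta\beta\,\tilde\bM-\Delta\tilde\beta\,\bM,
\]
where $q^{jk}_i=g_{ij}g_{ik}$ is positive exactly when $j,k\in\J_i$. By
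hypothesis, some pair $(j,k)$ has both $\mathbf q^{jk}\ne0$ and
$\bG\mathbf q^{jk}\ne0$. So if one of $\mu_1,\mu_2$ is zero, both are.

Let $m$ have the smallest degree among players with at least two friends. There
are two possibilities.
\begin{itemize}
\item No friend of $m$ has two or more friends. For distinct $j,k\in\J_m$, we
have $q^{jk}_m>0=(\bG\mathbf q^{jk})_m$, so $\mu_1=0$.
\item Some $i\in\J_m$ has $d_i\ge d_m$. As $i\in\J_m\setminus\J_i$, some
$j\in\J_i$ lies outside $\J_m$. For any other $k\in\J_i$, we have
$q^{jk}_m=0<(\bG\mathbf q^{jk})_m$, so $\mu_2=0$.
\end{itemize}
Hence $\tilde\bM=s\bM$, with $s=\Delta\tilde\beta/\Delta\beta$.

\medskip\noindent\textbf{Step 2: $\tilde\bM=s\bM$ in case (b)}. Let $j$ be
somebody's friend. The level sets of $Q'=1/(f\circ Q)$ are null, so $Q'$ takes
two different values on $\mathcal I_j$. Subtracting the two corresponding
instances of \eqref{D1} gives $\tilde\bM\mathbf e_j=s\bM\mathbf e_j$ for some
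$s$. The vectors $\mathbf e_j$ and $\bG\mathbf e_j$ are nonzero and have disjoint
supports, so $\tilde\bM=s\bM$.

\medskip\noindent\textbf{Step 3: the tastes}. Since $\bI$ and $\bG$ are linearly
independent, $(\tilde\gamma_{1w},\tilde\gamma_{2w})=s(\gamma_{1w},\gamma_{2w})$.
Cancelling $\bM$ in \eqref{D1} gives
\[
\big[sQ'(p_j)-\tilde Q'(p_j)\big]\mathbf e_j
=s\mathbf c_j(\bp)-\tilde{\mathbf c}_j(\bp).
\]
The $j$-th coordinate of the right side is zero. Hence $\tilde Q'=sQ'$ on
$\mathcal I_j$, which gives $s>0$, and $\tilde{\mathbf c}_j=s\mathbf c_j$ for all
$\bp$. Take a player $i$ with at least two friends, and $j\in\J_i$. Comparing
coefficients in \eqref{c} gives $\tilde\beta^a=s\beta^a$ and
$\Delta\tilde\beta=s\Delta\beta$.

Finally, if $\tilde F=F$, then $s=1$ and $\tilde\psi=\psi$. So
$\bz_i'(\tilde{\boldsymbol\gamma}-\boldsymbol\gamma)=0$ for all $i$ almost
surely, and Assumption~\ref{A2}$(i)$ gives
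$\tilde{\boldsymbol\theta}=\boldsymbol\theta$. \hfill$\blacksquare$

\end{document}
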